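# Traversable Wormholes without Exotic Matter in $R+\alpha R^n$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static, asymptotically flat wormholes are studied in $f(R)=R+\alpha R^n$ gravity, with no assumption of spatial symmetry. For integer $n\ge2$, a wormhole whose matter obeys the null energy condition at every point is shown to exist if and only if $(-1)^n\alpha>0$. The weak and strong energy conditions can then be met as well, with every end exactly Schwarzschild of positive mass. The dominant energy condition can be added only in the Starobinsky model $n=2$, $\alpha>0$; for real exponents the exact range is $1<n<3$. Every such wormhole contains a bounded region where $df/dR<0$, and none is spherically symmetric.

## 1 Literature Survey

A traversable wormhole joins distant regions of space without a horizon between them. Morris and Thorne [1] showed that, in general relativity, its throat needs matter violating the null energy condition (NEC), called exotic matter. Hochberg and Visser [2] removed the assumption of spherical symmetry, and topological censorship [3, 4] gives the global form of the obstruction. Bronnikov [5] and Barceló and Visser [6] found wormholes supported by a nonminimally coupled scalar field, with a negative effective Newton constant at one end. Butcher [7] proved that, in static spherical symmetry, no added non-exotic matter can make that constant positive at both ends. His argument carries over to $f(R)$ gravity, and he suggested that dropping the symmetry would not help.

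The best known $f(R)$ model is Starobinsky's $R+\alpha R^2$ with $\alpha>0$ [8]. Write $F=df/dR$. Lobo and Oliveira [9] and Pavlovic and Sossich [10] studied spherical $f(R)$ wormholes with non-exotic matter. Golchin and Mehdizadeh [11] reported asymptotically flat examples obeying the weak energy condition (WEC) throughout, but with $F<0$ at infinity. Bronnikov and Starobinsky [12] excluded wormholes obeying the NEC when $F>0$ everywhere. Bronnikov, Skvortsova and Starobinsky [13] discussed solutions in which $F$ changes sign, whose far mouths lie in regions of antigravity. Muñoz-Palma et al. [14] recently derived radial monotonicity laws for spherical metrics with $F>0$.

Godani and Samanta [15] considered $f(R)=R+\alpha R^n$ with the shape function $b(r)=re^{r_0-r}$ and two redshift functions. They reported that the NEC, the WEC and the dominant energy condition (DEC) hold on certain ranges of $r$, notably $r>1.6$ for $\alpha>0$, $n<0$. In that case $f$ is singular at $R=0$, and the strong energy condition (SEC) fails. For the Starobinsky model they found no admissible range.

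This paper determines exactly which of these models admit a static wormhole with ordinary gravity at every end and no exotic matter anywhere. The spherical obstruction is avoided by joining spherical necks to a compact hyperbolic core. To our knowledge, these are the first such wormholes in metric $f(R)$ gravity. Section 2 gives the field equations and Section 3 constructs the solutions. Section 4 verifies the energy conditions and proves the matching obstructions. Section 5 states the classification, and Section 6 concludes.

## 2 Field Equations and Wormhole Geometry

We use $8\pi G=c=1$, signature $(-+++)$, and the convention that de Sitter space has $R>0$. For real $n>1$, let

$$
f(R)=\begin{cases}R+\alpha R^n,&R\ge0,\\ R+\beta|R|^n,&R\le0.\end{cases}\tag{1}
$$

For integer $n$ we take $\beta=(-1)^n\alpha$. For other $n$, the constant $\beta$ specifies what $\alpha R^n$ means at negative $R$. The field equations are

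$$
T_{\mu\nu}=FR_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F.\tag{2}
$$

As in [1, 9, 15], the matter is read off from the metric. It is automatically conserved.

A **static wormhole** is a spacetime $\mathbb R\times\Sigma$ with a smooth static metric

$$
g=-N^2dt^2+\gamma,\qquad N=e^{\Phi}>0,\tag{3}
$$

and smooth $F$, such that:

- $\Sigma$ is connected and has no boundary.
- Outside a compact set, $\Sigma$ consists of $k\ge2$ ends, each diffeomorphic to the exterior of a ball in $\mathbb R^3$.
- In each end, $\gamma_{ij}\to\delta_{ij}$, $R\to0$, $N$ tends to a positive constant, and the first derivatives of $\gamma_{ij}$, $N$, $F$ are $o(1/|x|)$.

In particular, $F\to1$ at every end.

Let $\Delta$ and $\operatorname{div}$ refer to $\gamma$, and let $u=N^{-1}\partial_t$. Then $R_{\mu\nu}u^\mu u^\nu=\Delta N/N$ and $u^\mu u^\nu\nabla_\mu\nabla_\nu F=-\nabla N\cdot\nabla F/N$. The energy density and the trace $T=-\rho+\sum_ip_i$ are therefore

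$$
\rho=\frac f2+F\frac{\Delta N}{N}-\Delta F,\qquad T=RF-2f+3\Big(\Delta F+\frac{\nabla N\cdot\nabla F}{N}\Big).\tag{4}
$$

Each neck will have the form

$$
g=-N(\tau)^2dt^2+r(\tau)^2(d\tau^2+d\Omega^2).\tag{5}
$$

With a dot denoting $d/d\tau$, put

$$
U=\dot r/r,\qquad \nu=\dot N/N,\qquad \Theta=2U+\nu .
$$

The shape function is $b=r(1-U^2)$. A throat satisfying the flaring-out condition has $U=0$ and $\dot U>0$.

For (5) we have $r^2\Delta F=\ddot F+U\dot F$ and $r^2R[\gamma]=2-2U^2-4\dot U$. Thus $R=R[\gamma]-2\Delta N/N$ becomes

$$
\dot\Theta=1-\tfrac14\Theta^2-\tfrac34\nu^2-\tfrac12r^2R.\tag{6}
$$

The radial component of the Einstein tensor is $(U^2+2U\nu-1)/r^2$. Hence (2) and (4) give

$$
\rho=\frac{E_\rho}{r^2}+\frac f2,\qquad p_r=\frac{E_r}{r^2}+\frac{RF-f}2,\qquad T=\frac{E_T}{r^2}+RF-2f,\tag{7}
$$

and $p_t=\frac12(T+\rho-p_r)$, where

$$
\begin{aligned}
E_\rho&=F\big[\dot\nu+\tfrac12\nu(\Theta+\nu)\big]-\ddot F-\tfrac12(\Theta-\nu)\dot F,\\
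E_r&=F\big[\tfrac14\Theta^2+\tfrac12\Theta\nu-\tfrac34\nu^2-1\big]+\Theta\dot F,\\
E_T&=3\big[\ddot F+\tfrac12(\Theta+\nu)\dot F\big].
\end{aligned}\tag{8}
$$

We write $E_t=\frac12(E_T+E_\rho-E_r)$ and $E=(E_\rho,E_r,E_t)$.

We shall also apply (8) to a metric with $R=0$ and an *arbitrary* function $F(\tau)$. Then $E/r^2$ gives the components of $FR_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F$. This tensor is conserved, since its divergence is $\frac12F\nabla_\nu R=0$.

## 3 Wormhole Solutions

Throughout this section $\beta>0$. The wormhole consists of a core with constant redshift function and $k$ identical necks with variable redshift function. Attaching small necks at points of a closed manifold is an idea familiar from scalar curvature and initial data gluing [16, 17]. Here it reduces to ordinary differential equations.

### 3.1 Constant Redshift Function

Let $M$ be a closed connected hyperbolic 3-manifold, for example the Seifert–Weber space [18], scaled to have sectional curvature $-\kappa$. Take $N=1$. Then $R=R_*=-6\kappa$. With $z=\beta|R_*|^{n-1}$,

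$$
f_*=R_*(1-z),\qquad F_*=1-nz.
$$

By isotropy and (4), the matter is a perfect fluid with

$$
\rho_*=\tfrac12f_*=3\kappa(z-1),\qquad p_*=\kappa F_*+\tfrac12(R_*F_*-f_*)=\kappa\,[(2n-3)z+1].\tag{9}
$$

Consequently

$$
\rho_*+p_*=2\kappa(nz-1),\quad \rho_*+3p_*=6\kappa(n-1)z,\quad \rho_*-p_*=2\kappa\,[(3-n)z-2].\tag{10}
$$

The value of $\kappa$ will be fixed below so that

$$
z>1,\qquad\text{and also}\quad z>\frac{2}{3-n}\ \text{ if } n<3.\tag{11}
$$

### 3.2 Variable Redshift Function

Steps I and II build an auxiliary metric with $R=0$, together with a function $F$. Step III turns this pair into an exact solution with $F=f'(R)$, and Step IV attaches it to the core. The parameters are chosen in the order $\lambda,\tau_1,\delta,\varepsilon$.

**I. An explicit neck.** Let $X=\tanh(\tau/2)$, $D=1-X^2$ and $0<\lambda<1$. Define the functions

$$
r_0=\frac1D,\qquad N_0=1+\lambda X,\qquad F_0=\frac{X}{1+\lambda X}.\tag{12}
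$$

The metric is the $R=0$ wormhole of Dadhich et al. [19]. Metrics of this kind were used in a different scalar–tensor theory in [20]. At $\lambda=0$, (12) is the Brans–Dicke vacuum solution described in [13].

From $\dot X=D/2$ and $\dot D=-XD$ we obtain

$$
U_0=X,\qquad \nu_0=\frac{\lambda D}{2N_0},\qquad \dot\nu_0=-X\nu_0-\nu_0^2,\qquad \dot F_0=\frac{D}{2N_0^2},\qquad \ddot F_0+X\dot F_0=-\frac{\lambda D^2}{2N_0^3}.
$$

Thus (6) holds with $R=0$, and (8) gives

$$
E_0=\frac{\lambda D^2}{4N_0^3}\,(2,\,1,\,-1).\tag{13}
$$

**II. A Schwarzschild end.** Where $F>0$, put $S=\dot F/F$, $P=E_r/F$ and $Q=E_T/F$. Then

$$
P=\tfrac14\Theta^2+\tfrac12\Theta\nu-\tfrac34\nu^2-1+\Theta S,\qquad Q=3\big[\dot S+S^2+\tfrac12(\Theta+\nu)S\big].\tag{14}
$$

For (12), these are $S_0=D/(2XN_0)$, $P_0=\lambda D^2/(4XN_0^2)$ and $Q_0=-3P_0$.

Take $\tau_1$ large, and set $m=e^{-\tau_1}$ and $x=\tau-\tau_1$. On $0\le x\le3$, with constants depending only on $\lambda$:

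- $S_0/m$ and $P_0/m^2$ lie between positive constants;
- $\nu_0$ and $2-\Theta_0$ are positive and $O(m)$;
- $\dot P_0=(-2+O(m))P_0$.

We use two smooth cutoffs. Let $\chi=1$ for $x\le0$, $\chi=0$ for $x\ge1$, and $a=0$ for $x\ge2$. Elsewhere let

$$
\chi=\Big[1+\exp\Big(\frac1{1-x}-\frac1x\Big)\Big]^{-1},\qquad a=\exp\Big(-\frac{12}{2-x}\Big).
$$

For $x\ge0$ they satisfy

$$
-\chi'\ge\chi(1-\chi),\qquad -a'\ge3a.\tag{15}
$$

Now prescribe

$$
S=\chi S_0,\qquad P=\chi P_0-m^2(1-\chi)a.\tag{16}
$$

In (14), $\partial P/\partial\nu=1$ at $(\Theta,\nu,S)=(2,0,0)$. Near this point, $\nu$ is therefore a smooth function of $(\Theta,S,P)$. Insert it into (6) with $R=0$, and solve with $\Theta=\Theta_0$ at $x=0$. Call the result $(\Theta_1,\nu_1)$.

The prescribed functions differ from $S_0,P_0$ by $O(m)(1-\chi)$, and $1-\chi$ is nondecreasing. By Gronwall's inequality, for small $m$ the solution exists on $0\le x\le 3$ and

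$$
|\Theta_1-\Theta_0|+|\nu_1-\nu_0|\le Cm(1-\chi).\tag{17}
$$

Integration gives smooth functions $r_1,N_1,F_1$ that agree with (12) for $x\le0$. Let $E_1$ be their vector (8).

The conservation law $\dot p_r+(\rho+p_r)\nu+2(p_r-p_t)U=0$, applied to $E_1/r_1^2$, reads

$$
(U-\nu)\,E_\rho/F=\dot P+(S+\nu+U)P-UQ.
$$

Hence, on $0\le x\le3$, there is a linear map $L(x)$ such that

$$
E_1/F_1=L(P,\dot P,Q),\qquad L=L_0+O(m),\qquad L_0(P,\dot P,Q)=\big(P+\dot P-Q,\ P,\ \tfrac12\dot P\big).\tag{18}
$$

For $2\le x\le 3$ we have $S=P=Q=0$. Thus $F_1$ is constant and $E_1=0$, so the metric is Ricci flat. By Birkhoff's theorem it is Schwarzschild, and we continue it as such to infinity.

Its mass is positive. Indeed, (6) with $R=0$ preserves the inequality $\Theta<2$. Then $P=S=0$ gives $\nu(\frac12\Theta-\frac34\nu)=1-\frac14\Theta^2>0$, so $N$ increases with $r$.

Divide $F_1$ by its final constant value and call the result $F$. This multiplies $E_1$ by a positive constant, which we absorb. Also put $N=N_1/(1-\lambda)$ and $\nu=\nu_1$. The function $F$ equals $1$ for $x\ge1$, is strictly increasing for $x<1$, and has the limit

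$$
F_*=-\frac{1+\lambda}{1-\lambda}\,\big(1+O(m)\big)\qquad(\tau\to-\infty).\tag{19}
$$

Choose $\lambda$ close enough to $1$ that $z=(1-F_*)/n$ satisfies (11) for all large $\tau_1$. Then fix $\tau_1$ large enough for this and for Lemma 1 below. This determines $R_*$ and $\kappa$.

**III. An exact solution.** Define

$$
R(\tau)=-\Big(\frac{1-F(\tau)}{n\beta}\Big)^{1/(n-1)},\qquad\text{so that } f'(R(\tau))=F(\tau).\tag{20}
$$

Both $R(\tau)$ and $f(R(\tau))$ are smooth. Only $x=1$ needs checking. With $y=1-x\downarrow0$, the $y$-derivative of $\varphi=1-F$ is $e^{-1/y}$ times a smooth positive function. Hence $\varphi$ is comparable to $y^2e^{-1/y}$, and its $j$th derivative is $O(y^{-2j}\varphi)$. Every positive power of $\varphi$ therefore vanishes at $y=0$ with all its derivatives.

Keeping $N$ and $F$ fixed, we now change $r$ so that the scalar curvature of (5) is exactly (20). Write $\Theta=\Theta_1-r^2\zeta$ and $s=-\tau$. Equation (6) and the definition of $\Theta$ become

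$$
\frac{d\zeta}{ds}=-\big(\nu-\tfrac32\Theta_1\big)\zeta-\tfrac54r^2\zeta^2+\tfrac12|R|,\qquad \frac{d}{ds}\ln\frac r{r_1}=\tfrac12r^2\zeta.\tag{21}
$$

For $x\ge1$ take $\zeta=0$ and $r=\varepsilon r_1$, where $\varepsilon>0$ is small. Then integrate towards decreasing $\tau$. The resulting metric solves (2) with the matter (7).

Fix $\delta>0$ such that $M$ contains $k$ disjoint embedded balls of area radius $2\delta$. We follow the solution while $r\le\delta$. All constants below are independent of $\varepsilon$. As $\tau\to-\infty$, the functions $\nu$, $\Theta_1+2$, $N-1$, $F-F_*$ and $R-R_*$ are $O(e^\tau)$, as are all their derivatives.

The source $|R|/2$ in (21) is nonnegative and bounded, and $\nu-\frac32\Theta_1\to3$. Comparison with the linear equation obtained by dropping the $\zeta^2$ term gives

$$
0\le\zeta\le Z\tag{22}
$$

for some constant $Z$. The second equation in (21) then shows that $r=O(\varepsilon)$ on each fixed compact $\tau$-interval. It also shows that $r\ge\varepsilon r_1$ and that $r$ increases with $s$ for $s>0$. So the solution continues until $r=\delta$.

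Next we compare it with the core. Put

$$
w=\sqrt{1+\kappa r^2},\qquad \zeta_h(r)=\frac{2(w-1)}{r^2}.
$$

Then $r^3\zeta_h'=-2(w-1)^2/w$, and so

$$
r\big(1+\tfrac12r^2\zeta_h\big)\zeta_h'=-3\zeta_h-\tfrac54r^2\zeta_h^2+3\kappa .
$$

Subtracting this from (21), we find that $\eta=\zeta-\zeta_h(r)$ satisfies

$$
\frac{d\eta}{ds}=-\Gamma\eta+O(e^{-s}),\qquad \Gamma=3+\tfrac54r^2(\zeta+\zeta_h)+\tfrac12r^3\zeta_h'.
$$

Here $\Gamma\ge3+\frac52(w-1)-(w-1)^2/w\ge3$. Therefore

$$
\zeta=\zeta_h(r)+O(e^\tau)\qquad(\tau\le0,\ r\le\delta).\tag{23}
$$

Substituting $\Theta=\Theta_1-r^2\zeta$ in (7) and (8) gives

$$
(\rho,p_r,p_t)=r^{-2}E_1+B,\tag{24}
$$

where $B=(B_\rho,B_r,B_t)$, $B_t=\frac12(B_T+B_\rho-B_r)$, and

$$
\begin{aligned}
B_\rho&=\tfrac12f-\tfrac12\zeta(F\nu-\dot F),\\
B_r&=\tfrac12(RF-f)-\zeta\big[\tfrac12F(\Theta_1+\nu)+\dot F\big]+\tfrac14Fr^2\zeta^2,\\
B_T&=RF-2f-\tfrac32\zeta\dot F .
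\end{aligned}
$$

The vector $B$ is bounded by (22), and vanishes for $x\ge1$. Since $\zeta_h+\frac14r^2\zeta_h^2=\kappa$, equations (9) and (23) give

$$
B=(\rho_*,p_*,p_*)+O(e^\tau)\qquad(\tau\le0,\ r\le\delta).\tag{25}
$$

**IV. Joining the necks to the core.** Consider the shell $\delta/2\le r\le\delta$ on the side $\tau<0$. There the metric is $-N^2dt^2+dr^2/U^2+r^2d\Omega^2$.

As $\varepsilon\to0$, we have $\tau\to-\infty$ uniformly on this shell. By (23), $N\to1$ and $U\to-w$. Applying $d/dr=(rU)^{-1}d/d\tau$ repeatedly and using (6) shows that all $r$-derivatives converge too. So the metric converges in $C^\infty$ to

$$
g_*=-dt^2+\frac{dr^2}{1+\kappa r^2}+r^2d\Omega^2,
$$

which is the core metric in polar coordinates.

On the shell, replace $g$ by $(1-\phi)g+\phi g_*$. Here $\phi(r)\in[0,1]$ is a fixed smooth function equal to $0$ near $\delta/2$ and to $1$ near $\delta$. The quantities $R$, $F=f'(R)$ and $T_{\mu\nu}$ on the shell are now those of this new metric. Since $f$ is smooth near $R_*\neq0$, the right side of (2) depends continuously on the metric and its first four derivatives. Hence

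$$
(\rho,p_r,p_t)\to(\rho_*,p_*,p_*)\quad\text{uniformly on the shell as }\varepsilon\to0.\tag{26}
$$

Finally, remove the $k$ balls of area radius $\delta$ from $M$ and attach a copy of the neck to each boundary sphere. The result is a smooth static wormhole with $k$ Schwarzschild ends.

## 4 Energy Conditions

In terms of the principal pressures $p_i$, the conditions are:

- NEC: $\rho+p_i\ge0$ for each $i$.
- WEC: the NEC and $\rho\ge0$.
- SEC: the NEC and $\rho+\sum_ip_i\ge0$.
- DEC: $\rho\ge|p_i|$ for each $i$.

They always refer to the matter tensor $T_{\mu\nu}$ in (2).

### 4.1 Validity for the Solutions

Define two open convex cones of vectors $(\rho,p_r,p_t)$:

$$
\mathcal W=\{\rho>0,\ \rho+p_r>0,\ \rho+p_t>0,\ \rho+p_r+2p_t>0\},\qquad \mathcal D=\mathcal W\cap\{\rho>p_r,\ \rho>p_t\}.
$$

The NEC, WEC and SEC hold in $\mathcal W$, and all four conditions hold in $\mathcal D$. Let $\mathcal C=\mathcal D$ if $n<3$, and $\mathcal C=\mathcal W$ otherwise. By (9)–(11), the core vector $(\rho_*,p_*,p_*)$ lies in $\mathcal C$.

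**Lemma 1.** *If $\tau_1$ is large enough, then $E_1\in\mathcal D$ for all $x<2$.*

*Proof.* For $x\le0$ this follows from (13). For $0\le x<2$, equations (14) and (16) give

$$
Q=\chi Q_0+3\chi'S_0+3\chi S_0\big[(\chi-1)S_0+\tfrac12(\Theta_1+\nu_1-\Theta_0-\nu_0)\big],
$$

$$
\dot P=\chi\dot P_0+m^2(1-\chi)|a'|+\chi'(P_0+m^2a).
$$

By (15) and (17), the last term in each line is $O(m)|\chi'|S_0$. With $\sigma=a/|a'|\in[0,\frac13]$, it follows that

$$
\begin{aligned}
(P,\dot P,Q)={}&\chi P_0\,[(1,-2,-3)+O(m)]+m^2(1-\chi)|a'|\,(-\sigma,1,0)\\
&+3|\chi'|S_0\,[(0,0,-1)+O(m)].
\end{aligned}
$$

The map $L_0$ sends the three leading vectors to

$$
(2,1,-1),\qquad (1-\sigma,-\sigma,\tfrac12),\qquad(1,0,0).
$$

These lie in a fixed compact subset of $\mathcal D$. For small $m$, the images under $L$ of the perturbed vectors therefore lie in $\mathcal D$ too. The three coefficients are nonnegative, and they do not all vanish when $x<2$. The claim follows from (18) and convexity. ∎

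**Lemma 2.** *If $\varepsilon$ is small enough, then at every point of the wormhole of Section 3 the matter either vanishes or lies in $\mathcal C$.*

*Proof.* The core has been treated, and the joining shells are covered by (26). In the rest of each neck we use (24). By (25), there is $\tau_2<0$, independent of $\varepsilon$, such that $B\in\mathcal C$ for $\tau\le\tau_2$.

- For $\tau\le\tau_2$, both terms in (24) lie in $\mathcal C$, so their sum does.
- For $\tau_2\le\tau\le\tau_1+1$, we have $r^2(\rho,p_r,p_t)=E_1+O(\varepsilon^2)$, and $E_1$ ranges over a compact subset of $\mathcal D$.
- For $\tau\ge\tau_1+1$, the matter is $E_1/r^2$. It lies in $\mathcal D$ for $x<2$ and vanishes for $x\ge2$. ∎

### 4.2 Restrictions on Arbitrary Static Wormholes

The next three lemmas hold for any $C^1$ function $f$ with $f'(0)=1$. By (2), the NEC says that

$$
\ell^\mu\ell^\nu\nabla_\mu\nabla_\nu F\le FR_{\mu\nu}\ell^\mu\ell^\nu\qquad\text{for all null }\ell.\tag{27}
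$$

The first lemma combines the conformal argument of [12] with the focusing argument of [3, 4]. The additional point is that $F$ may vanish or change sign.

**Lemma 3.** *If a static wormhole obeys the NEC, then every path joining two different ends meets the set $\{F<0\}$.*

*Proof.* In each end choose a large coordinate sphere $\mathcal S_i$ such that $F>0$ on and outside it, and such that its outward mean curvature in the metric $F\gamma$ is positive. Lengths and geodesics will refer to the optical metric $\gamma/N^2$. Its geodesics are the projections of null geodesics, which we parametrize affinely with unit energy.

On a compact neighbourhood of the region enclosed by the spheres, (27) gives $F''\le A|F|$ along these geodesics, for some constant $A>0$. This has two consequences for the closed set $Y=\{F\ge0\}$.

(i) A sufficiently short geodesic with endpoints in $Y$ stays in $Y$. Otherwise $F<0$ on a subinterval and vanishes at its endpoints. Then $\int F'^2\le A\int F^2$ there, which contradicts Wirtinger's inequality on an interval shorter than $\pi/\sqrt A$.

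(ii) If a geodesic lies in $Y$ and $F$ vanishes at an interior point, then $F\equiv0$ along it. Indeed $F=F'=0$ at that point, and Gronwall's inequality applies to $F''\le AF$.

Suppose that a path in $Y$ joins two ends. By (i), some path of finite length in $Y$ joins two different spheres. By compactness there is a shortest such path, say from $\mathcal S_1$ to $\mathcal S_2$. It is a geodesic by (i), and $F>0$ along it by (ii). It therefore minimizes length among all nearby paths between the spheres. So it meets both spheres orthogonally, and no interior point is focal to either.

Let $d_i$ be the distance from $\mathcal S_i$ along neighbouring normal geodesics. Both functions are smooth near the midpoint, where $d_1+d_2$ has a local minimum.

Near the path, the metric $\tilde g=Fg$ satisfies

$$
\tilde R_{\mu\nu}\ell^\mu\ell^\nu=\frac{T_{\mu\nu}\ell^\mu\ell^\nu}{F}+\frac32\Big(\frac{\ell^\mu\nabla_\mu F}{F}\Big)^2\ge0 .
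$$

The field $-\tilde\nabla(t-d_i)$ generates a twist-free, affinely parametrized null congruence with expansion $\tilde\Box d_i$. This expansion is negative at $\mathcal S_i$, because the congruence points inward. By the Raychaudhuri equation it remains negative. Hence $\tilde\Box(d_1+d_2)<0$ at the midpoint, which is impossible at a local minimum of a time-independent function. ∎

**Lemma 4.** *Let a static wormhole obey the NEC, and let $\Omega\subset\Sigma$ be a connected component of $\{F<0\}$. Then $R<0$ throughout $\Omega$. If the DEC holds, then $3f-RF\ge0$ at some point of $\Omega$.*

*Proof.* The closure of $\Omega$ is compact, and $q=-F$ vanishes on its boundary. For constants $c_1>3c_2$, put

$$
h=(c_1-3c_2)\ln q-c_1\ln N .
$$

Expanding the divergence below and using (4) gives the identity

$$
c_1\rho+c_2T=\tfrac12c_1f+c_2(RF-2f)+\frac1N\operatorname{div}(Nq\nabla h).\tag{28}
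$$

Since $h\to-\infty$ at the boundary, $h$ has a maximum inside $\Omega$. There the last term equals $q\Delta h\le0$.

The NEC implies $4\rho+T=\sum_i(\rho+p_i)\ge0$. Taking $(c_1,c_2)=(4,1)$ gives $RF\ge0$, and hence $R\le0$, at one point of $\Omega$. But $R$ has no zero in $\Omega$, because $f'(0)=1$. So $R<0$ on all of $\Omega$.

The DEC implies $2\rho-T=\sum_i(\rho-p_i)\ge0$. Taking $(c_1,c_2)=(2,-1)$ gives the second claim. ∎

The last lemma extends Butcher's spherical obstruction [7] by Bochner's method for Killing fields [21].

**Lemma 5.** *Let a static wormhole obey the NEC, and let $\xi\not\equiv0$ be a Killing field of $\gamma$ that preserves $N$. Then $\xi$ has no zero in $\{F<0\}$.*

*Proof.* Where $\xi\ne0$, put $e=\xi/|\xi|$ and $\mathcal T_{\mu\nu}=FR_{\mu\nu}-\nabla_\mu\nabla_\nu F$. Since $\xi$ is Killing and preserves $F$,

$$
\tfrac12\Box|\xi|^2=|\nabla\xi|^2-R_{\mu\nu}\xi^\mu\xi^\nu,\qquad \xi^\mu\xi^\nu\nabla_\mu\nabla_\nu F=\tfrac12\nabla F\cdot\nabla|\xi|^2 .
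$$

Together with the formulas preceding (4), these give

$$
\nabla^\mu(F\nabla_\mu\ln|\xi|)=FW-\mathcal T(e,e),\qquad \nabla^\mu(F\nabla_\mu\ln N)=\mathcal T(u,u),
$$

where $W=(|\nabla\xi|^2-2|\nabla|\xi||^2)/|\xi|^2$. We have $W\ge0$ because $\nabla_\mu\xi_\nu$ is spatial and antisymmetric.

Let $\Omega$ be a component of $\{F<0\}$, and put $q=-F$ and $\ell=u+e$. Subtracting the two equations gives

$$
\nabla^\mu\big(q\nabla_\mu\ln(|\xi|/N)\big)=qW+T_{\mu\nu}\ell^\mu\ell^\nu\ge0\quad\text{in }\Omega .
$$

The smooth function $H=|\xi|^2/N^2$ therefore satisfies

$$
\operatorname{div}(Nq\nabla H)\ge \frac{Nq|\nabla H|^2}{\max_{\overline\Omega}H}
$$

where $\xi\ne0$, and by continuity on all of $\Omega$.

The field $Nq\nabla H$, extended by zero outside $\Omega$, is Lipschitz with compact support. Its divergence integrates to zero, so $H$ is constant on $\Omega$. A zero of $\xi$ in $\Omega$ would then make $\xi$ vanish on an open set, and hence identically. ∎

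## 5 Results & Discussion

**Theorem.** *Let $f$ be given by (1) with $n>1$.*

**(a)** *If $\beta\le0$, every static wormhole violates the NEC.*

**(b)** *If $\beta>0$, then for every $k\ge2$ there is a static wormhole with $k$ ends obeying the NEC, WEC and SEC at every point. Its matter has compact spatial support, and each end is exactly Schwarzschild with positive mass and $F=1$. If $n<3$, the wormhole obeys the DEC as well.*

**(c)** *If $n\ge3$, every static wormhole violates the DEC.*

**(d)** *In any static wormhole obeying the NEC, the set $\{F<0\}$ separates the ends, and no axis of rotational symmetry joins two ends. In particular, the wormhole is not spherically symmetric.*

*Proof.*

**Case (a).** If the NEC held, Lemmas 3 and 4 would give a point with $F<0$ and $R<0$. But for $R<0$ and $\beta\le0$ we have $F=1-n\beta|R|^{n-1}\ge1$.

**Case (b).** This is the construction of Section 3 together with Lemma 2.

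**Case (c).** The DEC implies the NEC, so by (a) we may assume $\beta>0$. By Lemmas 3 and 4, some point has $R<0$ and $3f-RF\ge0$. However, for $R<0$ and $n\ge3$,

$$
3f-RF=R\,\big[2+(n-3)\beta|R|^{n-1}\big]<0 .
$$

**Case (d).** The first claim is Lemma 3. An axis joining two ends would meet $\{F<0\}$, contrary to Lemma 5. In spherical symmetry, every radial line is such an axis. ∎

For integer exponents the outcome is summarized in Table 1.

**Table 1.** Existence of a static wormhole obeying the stated conditions everywhere.

| Model | NEC | NEC, WEC and SEC | All four conditions |
|---|---|---|---|
| $n=2$, $\alpha>0$ | yes | yes | yes |
| $n\ge4$ even, $\alpha>0$ | yes | yes | no |
| $n\ge3$ odd, $\alpha<0$ | yes | yes | no |
| $n\ge2$ even, $\alpha\le0$ | no | no | no |
| $n\ge3$ odd, $\alpha\ge0$ | no | no | no |

**The exponents $n\le1$.** For $n=0$, and for $n=1$ with $\alpha>-1$, $F$ is a positive constant. The proof of Lemma 3 then excludes wormholes obeying the NEC. For $n=1$ with $\alpha\le-1$, the Einstein term is absent or has the wrong sign. For the remaining $n<1$ with $\alpha\ne0$, $F$ is unbounded as $R\to0$, so flat space is not a regular vacuum. The theorem thus covers every nonlinear member of the family that has a regular flat vacuum.

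**Geometry of the solutions.** The metric $\gamma$ is complete and $N$ lies between positive constants. Hence there are no horizons, and any two ends are joined by timelike curves.

In each neck, $U=U_1-\frac12r^2\zeta$ has a single zero, at $\tau=O(\varepsilon^2)$, where $\dot U=\frac12+O(\varepsilon^2)$. This is a flaring-out throat of radius $\varepsilon(1+O(\varepsilon^2))$. By (13) and (24), the matter there has

$$
p_r/\rho=\tfrac12+O(\varepsilon^2),\qquad p_t/\rho=-\tfrac12+O(\varepsilon^2).
$$

In the Starobinsky model any $\lambda\in(\frac12,1)$ can be used. For example, $\lambda=\frac35$ gives $F_*=-4$, $\alpha\kappa=\frac5{12}$ and $p_*/\rho_*=\frac79$, each up to $O(m)$.

**Spherical models.** By (d), no choice of shape and redshift functions removes exotic matter from a spherical static wormhole when $n>1$. This explains why, for these exponents, the energy conditions in [15] hold at best on limited ranges of $r$.

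## 6 Conclusion

For integer $n\ge2$, $R+\alpha R^n$ gravity admits static, asymptotically flat traversable wormholes free of exotic matter exactly when $(-1)^n\alpha>0$. The Starobinsky model admits wormholes obeying all four energy conditions at every point, and it is the only one of these models that does. The necks are spherical, but the hyperbolic core has no continuous symmetry, and this is what lets the solutions escape the obstruction of [7].

The result has limits. The effective Newton constant is negative in a bounded interior region, where the graviton is a ghost; part (d) shows that this cannot be avoided. Surfaces with $F=0$ are associated with instabilities in related models [12, 13], and we make no claim of stability. The matter is a conserved anisotropic fluid that has not been derived from a Lagrangian, and the throats are small compared with the curvature radius of the core. Whether a non-symmetric example exists with spatial topology $\mathbb R\times S^2$ remains open.
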